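\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{fact}{Fact}

\newcommand{\G}{\mathcal{G}}
\newcommand{\E}{\mathcal{E}_{\mathcal{G}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Agt}{\mathsf{Agt}}
\newcommand{\Act}{\mathsf{Act}}
\newcommand{\Allow}{\mathsf{Allow}}
\newcommand{\Tab}{\mathsf{Tab}}
\newcommand{\payoff}{\mathsf{payoff}}
\newcommand{\init}{\mathsf{init}}
\newcommand{\last}{\mathsf{last}}
\newcommand{\sit}{\mathsf{sit}}
\newcommand{\post}{\mathsf{post}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\Win}{\mathsf{Win}}
\newcommand{\fail}{\mathsf{fail}}
\newcommand{\Eve}{\textsf{Eve}\xspace}
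\newcommand{\Adam}{\textsf{Adam}\xspace}
\newcommand{\EXPTIME}{\textsf{EXPTIME}\xspace}

\title{Nash equilibria under public signal monitoring:\\
  simpler proofs and a tight bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We revisit pure Nash equilibria in games on graphs whose players
  observe a public signal. Bouyer characterized these equilibria by
  winning strategies in an epistemic game, and deduced that their
  constrained existence is decidable for publicly visible mean
  payoffs. We give elementary proofs of both results. For the first,
  we show that equilibria and winning strategies describe the same
  object, a map from words of signals to moves. For the second, we
  only need mean-payoff games of dimension one. The upper bound
  improves from $\mathsf{NP}^{\mathsf{NEXPTIME}}$ to \EXPTIME, which
  is optimal.
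\end{abstract}

\section{Introduction}

In a concurrent game on a graph, several players repeatedly choose
actions, and their joint choice moves a token along an edge. A
strategy profile is a Nash equilibrium when nobody gains by deviating
alone. Under public signal monitoring, the players see neither the
token nor the actions of the others, but only a signal common to all
of them. A deviation may then go unnoticed, and a noticed deviation
may have several possible authors, who must all be punished at once.

Bouyer~\cite{Bou18} studied this model and proved two central results.
The first holds for arbitrary payoff functions: a game $\G$ has an
equilibrium with payoff $p$ exactly when \Eve wins for $p$ in a
two-player \emph{epistemic game} $\E$. Its proof determines which
histories each player can distinguish, and then builds an equilibrium
by an induction with a six-part invariant. The second is an
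application: for publicly visible mean payoffs, the constrained
existence of an equilibrium is \EXPTIME-hard and belongs to
$\mathsf{NP}^{\mathsf{NEXPTIME}}$. This upper bound rests on two
substantial results about multi-dimensional mean-payoff games, namely
a small-solution theorem for the polyhedron problem~\cite{BR15} and
the \textsf{coNP} algorithm of~\cite{VCD15}.

We prove both results anew (Theorems~\ref{th:correct}
and~\ref{th:mp}). For the first, note that a player who follows a pure
strategy can recompute her past actions from the signals. So the
relevant part of a profile is a single map from words of signals to
moves, which we call a \emph{plan}. A strategy of \Eve turns out to be
a plan as well, and the two conditions to be compared become the same
condition on plans. No analysis of the players' knowledge is needed.

For the second, we use no result on multi-dimensional games. One
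approachability argument reduces the winning condition to
one-dimensional games, for any mixture of $\liminf$ and $\limsup$
payoffs. Cramer's rule then leaves exponentially many such games and
exponentially many payoff vectors to try. This gives a deterministic
exponential-time algorithm, so the problem is \EXPTIME-complete. The
only results on games that we import are the positional determinacy
and the pseudo-polynomial solution of ordinary mean-payoff games.

\paragraph*{Further related works.}
The epistemic game is due to~\cite{Bou18}. It extends the suspect game
of~\cite{BBMU15}, and a variant with communication appears
in~\cite{BT19}. The replacement of pure strategies by public ones is
classical for repeated games~\cite{APS90,Tom98,MS06}, and a footnote
of~\cite{Bou18} notes that remembering one's own actions does not
matter for Nash equilibria. We make this observation carry the proof.

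Our approachability argument follows Blackwell~\cite{Bla56}. Laclau
and Tomala~\cite{LT17} use his method to punish several suspects in
repeated games with a public signal. The closest work on graphs is the
hyperplane separation technique of Chatterjee and Velner~\cite{CV13},
which treats a given threshold and a single kind of limit. From it we
take the blocks of growing length and the use of bounded integer
directions. Serving the weaker kind of limit one coordinate at a time
comes from~\cite{VCD15}, and small thresholds come from~\cite{BR15}.
Encoding the equilibrium conditions as extra dimensions
follows~\cite{Bre16,Bou18}. The lower bound is a compact form of the
reduction in~\cite{Bou18}, whose idea goes back to Reif~\cite{Rei84}.
We have not seen the \EXPTIME upper bound stated. It could presumably
also be assembled from~\cite{CV13,VCD15,BR15}; the point here is to
obtain it directly.

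\section{Definitions}

\subsection{Concurrent games with a public signal}

\begin{definition}
  A \emph{concurrent game with public signal} $\G$ consists of finite
  non-empty sets $V$ of vertices, $\Agt$ of players, $\Act$ of actions
  and $\Sigma$ of signals, together with:
  \begin{itemize}
  \item an initial vertex $v_\init$, and a non-empty set
    $\Allow(v,A)\subseteq\Act$ for each vertex $v$ and player $A$;
  \item maps $\Tab\colon V\times\Act^\Agt\to V$ and
    $\ell\colon\Act^\Agt\times V\to\Sigma$;
  \item for each player $A$, a function $\payoff_A$ from plays to
    $\overline{\R}=\R\cup\{\pm\infty\}$.
  \end{itemize}
\end{definition}

\emph{Moves} are elements of $\Act^\Agt$, and we set
$\Allow(v)=\prod_A\Allow(v,A)$. Let $\Agt^\bot=\Agt\cup\{\bot\}$,
where $\bot$ stands for ``nobody''. For $A\in\Agt^\bot$, we write
$m(-A)$ for the restriction of a move $m$ to $\Agt\setminus\{A\}$. In
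particular $m(-\bot)=m$.

A \emph{history} is a finite sequence $h=v_0m_0v_1\ldots m_{n-1}v_n$
with $v_0=v_\init$, $m_i\in\Allow(v_i)$ and $v_{i+1}=\Tab(v_i,m_i)$. A
\emph{play} is an infinite such sequence. We write $\last(h)=v_n$. The
\emph{signal} of $h$ is the word $\ell(h)=\beta_0\ldots\beta_{n-1}$,
where $\beta_i=\ell(m_i,v_{i+1})$, and likewise for plays. Player $A$
observes
\[
  \pi_A(h)=(m_0(A),\beta_0)\ldots(m_{n-1}(A),\beta_{n-1}).
\]
A \emph{strategy} $\sigma_A$ maps each history $h$ to an action in
$\Allow(\last(h),A)$ that depends only on $\pi_A(h)$. As usual,
players know which actions they may choose:
\begin{equation}\label{eq:av}
  \pi_A(h)=\pi_A(h')\ \Longrightarrow\
  \Allow(\last(h),A)=\Allow(\last(h'),A).
\end{equation}
This convention is tacit in~\cite{Bou18}. Appendix~\ref{app} explains
why some convention is necessary, and how the proofs apply to games
that violate~\eqref{eq:av}. We fix an order on $\Act$, so that ``play
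the least allowed action'' is a strategy.

A profile $\sigma=(\sigma_A)_{A\in\Agt}$ determines one play, its
\emph{outcome}. It is a \emph{Nash equilibrium} if no player can
increase her payoff by changing only her own strategy. Any play along
which all players $B\ne A$ follow $\sigma_B$ results from such a
change: $A$ imitates the play on the observations of its prefixes,
which are pairwise distinct, and otherwise plays the least allowed
action. Hence $\sigma$ is an equilibrium with payoff
$p\in\overline{\R}^{\Agt}$ if and only if
\begin{equation}\label{eq:nash}
  \parbox{.82\textwidth}{its outcome has payoff $p$, and
    $\payoff_A(\rho)\le p_A$ for every player $A$ and every play
    $\rho$ along which all players $B\neq A$ follow $\sigma_B$.}
\end{equation}

The game has \emph{publicly visible mean payoffs} if each player $A$
has a weight function $w_A\colon\Sigma\to\Z$ such that, on plays with
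signal $\beta_0\beta_1\ldots$, $\payoff_A$ is the $\liminf$ or the
$\limsup$ of $\frac1n\sum_{i<n}w_A(\beta_i)$. The kind of limit may
depend on $A$.

\subsection{Two-player turn-based game structures}

Such a structure is a finite directed multigraph whose states are
shared between \Eve and \Adam. The owner of the current state chooses
the next edge, with full information. Every state of \Adam has an
outgoing edge. A strategy of \Eve must prescribe an edge whenever it
leads to one of her states, so it has to avoid dead ends. Its
\emph{outcomes} are the infinite paths consistent with it. It is
\emph{positional} if the prescribed edge depends only on the current
state.

\begin{fact}[\cite{EM79,ZP96}]
  Consider a structure without dead ends and with real weights on the
  edges. Every state $s$ has a \emph{value} such that, from $s$, \Adam
  can keep the $\liminf$ of the average weight at least the value, and
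  \Eve can keep the $\limsup$ at most the value. One positional
  strategy of \Eve does so from all states. For integer weights, the
  values and such a strategy are computable in time polynomial in the
  size of the graph and the largest absolute weight.
\end{fact}

\subsection{The problem}

\begin{problem}[Constrained existence]
  Given $\G$ and $\nu,\nu'\in(\mathbb{Q}\cup\{\pm\infty\})^\Agt$,
  decide whether $\G$ has a Nash equilibrium whose payoff $p$
  satisfies $\nu\le p\le\nu'$, and produce one if it does. Numbers are
  written in binary.
\end{problem}

\section{The epistemic game abstraction}

In this section the payoff functions are arbitrary.

\subsection{Construction of the game structure $\E$}

We recall the construction of~\cite{Bou18}. For $A\in\Agt^\bot$,
$X\subseteq V$, a move $m$ and a signal $\beta$, let
\[
  \post_A(X,m,\beta)=\{\Tab(v,m')\mid v\in X,\ m'\in\Allow(v),\
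  m'(-A)=m(-A),\ \ell(m',\Tab(v,m'))=\beta\}.
\]

For $s\colon\Agt^\bot\to2^V$, put $\sit(s)=\{(v,A)\mid v\in s(A)\}$.
The states of \Eve are the maps $s$ with $|s(\bot)|\le1$ and
$\sit(s)\neq\emptyset$. The initial state $s_\init$ has
$\sit(s_\init)=\{(v_\init,\bot)\}$. In state $s$, \Eve chooses a move
$M(v,A)\in\Allow(v)$ for each $(v,A)\in\sit(s)$, subject to
\begin{equation}\label{eq:compat}
  M(v,A)(B)=M(v',A')(B)\qquad\text{for all players }B\notin\{A,A'\}.
\end{equation}
The game moves to the state $(s,M)$ of \Adam. He chooses a signal
$\beta$, and the next state $s'$ is given by
\begin{equation}\label{eq:update}
  s'(A)=\bigcup_{C\in\{A,\bot\}}\ \bigcup_{v\in s(C)}
  \post_A(\{v\},M(v,C),\beta)\qquad(A\in\Agt^\bot).
\end{equation}
He may choose any $\beta$ for which $\sit(s')\neq\emptyset$. There is
always one, since he can follow a move suggested by \Eve. The
structure $\E$ can be built in exponential time.

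\subsection{Interpretation through plans}

\begin{definition}
  A \emph{plan} is a map $\tau\colon\Sigma^*\to\Act^\Agt$. For
  $A\in\Agt^\bot$, an \emph{$A$-run} of $\tau$ is a history or a play
  such that $m_i(-A)=\tau(\beta_0\ldots\beta_{i-1})(-A)$ at every step
  $i$. The plan is \emph{legal} if
  $\tau(\ell(h))(B)\in\Allow(\last(h),B)$ for every $A\in\Agt^\bot$,
  every finite $A$-run $h$ and every player $B\ne A$. It
  \emph{supports} $p$ if it is legal, its unique infinite $\bot$-run
  has payoff $p$, and $\payoff_A(\rho)\le p_A$ for every player $A$
  and every infinite $A$-run $\rho$.
\end{definition}

Note that a $\bot$-run is an $A$-run for every $A$.

\begin{lemma}\label{lem:plan}
  $\G$ has a Nash equilibrium with payoff $p$ if and only if some plan
  supports $p$.
\end{lemma}

\begin{proof}
  Say that a profile $\sigma$ \emph{matches} a plan $\tau$ if
  $\sigma_B(h)=\tau(\ell(h))(B)$ for every $A\in\Agt^\bot$, every
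  finite $A$-run $h$ and every player $B\ne A$. Then $\tau$ is legal.
  By induction on the length, its $A$-runs are the histories and plays
  along which all players $B\neq A$ follow $\sigma_B$. So
  \eqref{eq:nash} holds if and only if $\tau$ supports $p$. It remains
  to find a match for each profile and for each legal plan.

  Given $\sigma$, view $\sigma_B$ as a function on
  $(\Act\times\Sigma)^*$, with arbitrary values on words that are
  never observed. Define recursively
  \[
    \tau(\beta_0\ldots\beta_{n-1})(B)=
    \sigma_B\big((a_0,\beta_0)\ldots(a_{n-1},\beta_{n-1})\big),
    \quad\text{where }a_i=\tau(\beta_0\ldots\beta_{i-1})(B).
  \]
  If $h$ is an $A$-run with this signal and $B\ne A$, the argument of
  $\sigma_B$ is $\pi_B(h)$. So $\sigma$ matches $\tau$.

  Given a legal $\tau$, let $\sigma_B(h)$ be $\tau(\ell(h))(B)$ if
  this action is allowed, and the least allowed action otherwise. This
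  is a strategy by~\eqref{eq:av}, and $\sigma$ matches $\tau$ by
  legality.
\end{proof}

For a plan $\tau$ and $u\in\Sigma^*$, let $X_u(A)$ be the set of last
vertices of the $A$-runs with signal $u$. Then
\begin{equation}\label{eq:subset}
  X_\varepsilon(A)=\{v_\init\},\qquad
  X_{u\beta}(A)=\post_A(X_u(A),\tau(u),\beta),\qquad
  X_u(\bot)\subseteq X_u(A).
\end{equation}

Now let $\zeta$ be a strategy of \Eve from $s_\init$. A path
consistent with $\zeta$ is determined by the signals that \Adam
chooses. Let $U\subseteq\Sigma^*$ be the set of words he can produce.
For $u\in U$, let $s_u$ be the state of \Eve reached and $M_u$ her
choice there. We say that $\zeta$ \emph{agrees} with $\tau$ at
$u\in U$ if
\begin{equation}\label{eq:agree}
  M_u(v,A)(-A)=\tau(u)(-A)\qquad\text{for all }(v,A)\in\sit(s_u),
\end{equation}
and that it agrees with $\tau$ if it does so at every $u\in U$.

\begin{lemma}\label{lem:states}
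  Let $u\neq\varepsilon$, and assume that $\zeta$ agrees with $\tau$
  at all proper prefixes of $u$ that lie in $U$. Then $u\in U$ if and
  only if $u$ is the signal of a run of $\tau$, and in that case
  $s_u=X_u$.
\end{lemma}

\begin{proof}
  We use induction on $u=u'\beta$. If $u'\notin U$, then $u\notin U$,
  and no run has signal $u'$ or $u$. If $u'\in U$, then
  $s_{u'}(A)\cup s_{u'}(\bot)=X_{u'}(A)$ for all $A\in\Agt^\bot$, by
  the induction hypothesis or, when $u'=\varepsilon$, by the
  definition of $s_\init$. By~\eqref{eq:agree}, the
  update~\eqref{eq:update} thus gives
  $s'(A)=\post_A(X_{u'}(A),\tau(u'),\beta)=X_u(A)$. \Adam may choose
  $\beta$ exactly when one of these sets is non-empty.
\end{proof}

\subsection{Winning condition of \Eve}

The following condition is that of~\cite{Bou18}. Let $R$ be an
infinite path of $\E$ from $s_\init$, with successive choices
$M_0,\beta_0,M_1,\beta_1,\ldots$ A play $v_0m_0v_1\ldots$ of $\G$ with
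signal $\beta_0\beta_1\ldots$ is
\begin{itemize}
\item a \emph{$\bot$-concretisation} of $R$ if $m_i=M_i(v_i,\bot)$ for
  all $i$;
\item an \emph{$A$-concretisation} of $R$, for a player $A$, if there
  is $i_0$ such that $m_i=M_i(v_i,\bot)$ for $i<i_0$, the move
  $m_{i_0}$ differs from $M_{i_0}(v_{i_0},\bot)$ in component $A$ and
  in no other, and $m_i(-A)=M_i(v_i,A)(-A)$ for $i>i_0$.
\end{itemize}
All the moves $M_i(\cdot,\cdot)$ mentioned are required to be defined.
Exactly one outcome of a strategy $\zeta$ has a $\bot$-concretisation,
which is unique. The strategy is \emph{winning for $p$} if this play
has payoff $p$, and $\payoff_A(\rho)\le p_A$ for every player $A$ and
every $A$-concretisation $\rho$ of an outcome of $\zeta$.

\begin{lemma}\label{lem:win}
  If $\zeta$ agrees with $\tau$, then $\zeta$ is winning for $p$ if
  and only if $\tau$ supports $p$.
\end{lemma}

\begin{proof}
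  Let $v\in X_u(A)$. By Lemma~\ref{lem:states}, $(v,A)$ or $(v,\bot)$
  lies in $\sit(s_u)$. The corresponding move of $M_u$ is allowed at
  $v$ and coincides with $\tau(u)$ outside $A$. Hence $\tau$ is legal.

  By~\eqref{eq:agree}, every $A$-concretisation of an outcome is an
  $A$-run, for each $A\in\Agt^\bot$. Conversely, by
  Lemma~\ref{lem:states}, the signal of an infinite $A$-run is that of
  an outcome $R$. Moreover its vertices lie in the $\bot$-components
  of the states of $R$ until it first departs from $\tau$, and in the
  $A$-components afterwards. So the run is the $\bot$-concretisation
  of $R$ if it never departs from $\tau$, and an $A$-concretisation
  otherwise. The two conditions therefore put the same requirements on
  the same plays.
\end{proof}

\subsection{Correctness of the epistemic abstraction}

\begin{theorem}\label{th:correct}
  Let $\G$ be a concurrent game with public signal and
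  $p\in\overline{\R}^\Agt$. Then $\G$ has a Nash equilibrium with
  payoff $p$ if and only if \Eve has a strategy from $s_\init$ in $\E$
  that is winning for~$p$.
\end{theorem}

\begin{proof}
  By Lemmas~\ref{lem:plan} and~\ref{lem:win}, it suffices to show that
  every strategy of \Eve agrees with some plan, and every legal plan
  with some strategy.

  Given $\zeta$, condition~\eqref{eq:compat} says that $M_u(v,A)(B)$
  is the same for all $(v,A)\in\sit(s_u)$ with $A\ne B$. Let
  $\tau(u)(B)$ be this action, or any action if none is specified.

  Given a legal $\tau$, define $M_u$ by induction on $|u|$. Let
  $M_u(v,A)$ coincide with $\tau(u)$ outside $A$, and give $A$ any
  action allowed at $v$ if $A\neq\bot$. Then~\eqref{eq:compat} holds.
  These moves are allowed, because $s_u(A)\subseteq X_u(A)$ by
  Lemma~\ref{lem:states} and $\tau$ is legal.
\end{proof}

\section{Algorithmics for publicly visible mean payoffs}

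We now assume that $\G$ has publicly visible mean payoffs. Let $W\ge1$
bound the absolute values of the weights, so that all payoff vectors
lie in $[-W,W]^\Agt$.

\subsection{First reduction}

Consider a two-player structure with a weight function $w$ from edges
to $\Z^k$, and a partition of the $k$ coordinates into sets $I$ and
$J\neq\emptyset$. For $q\in\R^k$, an infinite path satisfies $\Phi(q)$
if the average weights $a_n\in\R^k$ of its first $n$ edges satisfy
\[
  \limsup_n a_n(i)\le q_i\quad\text{for }i\in I,\qquad
  \liminf_n a_n(j)\le q_j\quad\text{for }j\in J .
\]

We equip $\E$ with two coordinates $A^+$ and $A^-$ per player. If
$\payoff_A$ is a $\limsup$, we put $A^+$ in $I$ and $A^-$ in $J$. If
it is a $\liminf$, we do the opposite. Edges of \Eve have weight $0$.
An edge $e$ of \Adam with signal $\beta$ and target $s'$ has weights
\[
  w(e)(A^+)=\begin{cases}2w_A(\beta)&\text{if }s'(A)\ne\emptyset,\\
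    -2W&\text{otherwise,}\end{cases}\qquad
  w(e)(A^-)=\begin{cases}-2w_A(\beta)&\text{if }s'(\bot)\ne\emptyset,\\
    -2W&\text{otherwise.}\end{cases}
\]
The factor $2$ compensates for the edges of \Eve. We write $(p,-p)$
for the vector with $p_A$ in coordinate $A^+$ and $-p_A$ in coordinate
$A^-$.

\begin{lemma}\label{lem:encode}
  For $p\in[-W,W]^\Agt$, a strategy $\zeta$ is winning for $p$ if and
  only if all its outcomes satisfy $\Phi(p,-p)$.
\end{lemma}

\begin{proof}
  Let $\tau$ be a plan that agrees with $\zeta$; it is legal. Consider
  an outcome with signal $u\in\Sigma^\omega$, and let
  $A\in\Agt^\bot$. By Lemma~\ref{lem:states} and K\H{o}nig's lemma,
  there are two cases. Either $u$ is the signal of an infinite
  $A$-run, and the $A$-component of the state is non-empty from the
  first round on. Or it is not, and this component is eventually
  always empty.

  In the second case, the coordinates that test this component have
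  limit average $-W$, so their constraints hold. In the first case, if
  $A$ is a player, the constraint on $A^+$ says that the run gives $A$
  at most $p_A$. If $A=\bot$, the constraint on each $B^-$ says that
  the $\bot$-run gives $B$ at least $p_B$. Every infinite run has the
  signal of some outcome, and the $\bot$-run is a $B$-run for all $B$.
  So all outcomes satisfy $\Phi(p,-p)$ if and only if $\tau$ supports
  $p$. We conclude by Lemma~\ref{lem:win}.
\end{proof}

\subsection{Generic procedure to find a threshold}

Fix any weighted structure as above, with at most $N$ states and at
most $N$ edges, and with weights bounded in absolute value by $L\ge1$.
Let $\Win(q)$ be the set of states from which \Eve can enforce
$\Phi(q)$. A \emph{trap} is a set $T$ of states such that each state
of \Eve in $T$ has an edge into $T$, and no edge of \Adam leaves $T$.
Let
\[
  \Lambda=\{\lambda\in\R_{\ge0}^k\mid
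  \lambda_j\neq0\text{ for at most one }j\in J\}.
\]
For $\lambda\in\Lambda$ and a non-empty trap $T$, let
$\val_T(\lambda,s)$ be the value of $s$ in the game restricted to $T$
with the one-dimensional weights $\lambda\cdot w$. Put
$f_T(\lambda)=\max_{s\in T}\val_T(\lambda,s)$. Then
\begin{equation}\label{eq:minmax}
  f_T(\lambda)=\min_\zeta\ \max_{c\in C(\zeta)}\ \lambda\cdot c,
\end{equation}
where $\zeta$ ranges over the positional strategies of \Eve in $T$,
and $C(\zeta)$ is the set of average weight vectors of the simple
cycles in $T$ consistent with $\zeta$. Indeed, \Adam can repeat any
such cycle forever, and every finite path splits into simple cycles
and fewer than $N$ other edges.

\begin{lemma}\label{lem:sep}
  Let $q\in\R^k$ and let $T$ be a non-empty trap.
  \begin{enumerate}[(a)]
  \item $\Win(q)$ is a trap. If $\Win(q)\subseteq T$, then
    $\val_T(\lambda,s)\le\lambda\cdot q$ for all $s\in\Win(q)$ and
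    $\lambda\in\Lambda$.
  \item If $f_T(\lambda)\le\lambda\cdot q$ for all
    $\lambda\in\Lambda$, then $T\subseteq\Win(q)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) Since $\Phi(q)$ does not depend on finite prefixes, a strategy
  that enforces it never leaves $\Win(q)$. So $\Win(q)$ is a trap, and
  the strategy can be played in $T$. Its outcomes satisfy
  $\liminf_n\lambda\cdot a_n\le\lambda\cdot q$, because
  $\liminf(x_n+y_n)\le\limsup x_n+\liminf y_n$ and $\lambda$ involves
  at most one coordinate of $J$.

  (b) Subtract $q$ from all weights, so that $q=0$. Norms are
  Euclidean, and the constants in $O(\cdot)$ depend only on the
  weighted structure. By~\eqref{eq:minmax} and the splitting into
  cycles, for each $\lambda\in\Lambda$ \Eve has a positional strategy
  $\zeta_\lambda$ in $T$ under which the total weight $\Delta$ of any
  finite path satisfies $\lambda\cdot\Delta\le O(\|\lambda\|)$.

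  Choose $j(n)\in J$, for $n\geq1$, to be constant on each interval
  $r!<n\le(r+1)!$ and to cycle through $J$ as $r$ grows. \Eve plays in
  blocks, of which the $n$-th has $n$ edges. She keeps a vector of
  debts $x_n\in\Lambda$, with $x_1=0$, and follows $\zeta_{x_n}$ in
  block $n$. If this block has total weight $\Delta_n$, she obtains
  $x_{n+1}$ from $x_n+\Delta_n$ by setting to zero all negative
  coordinates and all coordinates in $J\setminus\{j(n)\}$. As
  $\|\Delta_n\|=O(n)$, we have $\|x_n\|=O(n^2)$, and so
  \[
    \|x_{n+1}\|^2\le\|x_n\|^2+2\,x_n\cdot\Delta_n+\|\Delta_n\|^2
    \le\|x_n\|^2+O(n^2).
  \]
  Therefore $\|x_n\|=O(n^{3/2})$. If $i\in I\cup\{j(n)\}$, then
  $\Delta_n(i)\le x_{n+1}(i)-x_n(i)$. Whenever this applies to all $n$
  with $a<n\le b$, we get
  \[
    \sum_{a<n\le b}\Delta_n(i)\le x_{b+1}(i)=O(b^{3/2}),
  \]
  while the first $b$ blocks contain $b(b+1)/2$ edges.

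  For $i\in I$, take $a=0$. Within the next block the total weight
  changes by only $O(b)$, so the $\limsup$ of the average is at most
  $0$. For $i\in J$, take $a=r!$ and $b=(r+1)!$ for the infinitely
  many intervals assigned to $i$. The first $a$ blocks contribute
  $O(a^2)=o(b^2)$, so the $\liminf$ of the average is at most $0$.
\end{proof}

Next we make the search finite. We use twice the following consequence
of Cramer's rule. If a polytope of $\R^k$ is defined by inequalities
whose coefficients and constant terms are integers of absolute value
at most $b$, then each of its vertices is of the form $y/\delta$, with
integers $|y_i|\le(kb)^k$ and $1\le\delta\le(kb)^k$. Set
\[
  D=(2kN^2L)^k,\qquad\Lambda_0=\Lambda\cap\{0,\ldots,D\}^k .
\]

\begin{lemma}\label{lem:finite}
  Let $q\in\R^k$ and let $T$ be a non-empty trap. If
  $f_T(\lambda)\le\lambda\cdot q$ holds on $\Lambda_0$, then it holds
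  on $\Lambda$.
\end{lemma}

\begin{proof}
  Let $C$ be the set of average weights of simple cycles. Each has the
  form $z/n$ with $1\le n\le N$ and integers $|z_i|\le NL$. Take
  $\lambda\in\Lambda$; by homogeneity we may assume
  $\sum_i\lambda_i=1$. Let $P$ be the polytope of all $\mu\ge0$ such
  that $\sum_i\mu_i=1$, $\mu_i=0$ whenever $\lambda_i=0$, and
  \[
    \mu\cdot c\le\mu\cdot c'\qquad\text{for all }c,c'\in C
    \text{ with }\lambda\cdot c\le\lambda\cdot c'.
  \]
  Then $\lambda\in P\subseteq\Lambda$. The comparisons that evaluate
  \eqref{eq:minmax} at $\lambda$ remain valid throughout $P$, so $f_T$
  coincides on $P$ with a single linear form $\mu\mapsto\mu\cdot c$.
  After clearing denominators, the coefficients defining $P$ are
  bounded by $2N^2L$. Each vertex of $P$ is therefore a positive
  multiple of an element of $\Lambda_0$. The linear inequality
  $\mu\cdot c\le\mu\cdot q$ thus holds at the vertices of $P$, and
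  hence at $\lambda$.
\end{proof}

\begin{proposition}\label{prop:algo}
  Let $s$ be a state, and let $Q\subseteq\R^k$ be a polytope given by
  inequalities whose coefficients and constant terms are integers of
  absolute value at most $L$. In time $(2kNL)^{O(k^3)}$ one can decide
  whether $s\in\Win(q)$ for some $q\in Q$, and if so find a rational
  such $q$.
\end{proposition}

\begin{proof}
  We first compute $\Win(q)$ for a given rational $q$. Start with the
  set $T$ of all states. If $T$ is not a trap, delete a state that
  violates the definition. If it is a trap, delete a state $t$ with
  $\val_T(\lambda,t)>\lambda\cdot q$ for some $\lambda\in\Lambda_0$.
  Stop when nothing can be deleted. By Lemma~\ref{lem:sep}(a), no
  state of $\Win(q)$ is ever deleted. By Lemmas~\ref{lem:finite}
  and~\ref{lem:sep}(b), the final set is contained in $\Win(q)$. This
  takes at most $N|\Lambda_0|$ one-dimensional games, with integer
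  weights bounded by $kDL$.

  Now suppose that $s\in T=\Win(q)$ for some $q\in Q$. The polytope
  \[
    \{q'\in Q\mid f_T(\lambda)\le\lambda\cdot q'
    \text{ for all }\lambda\in\Lambda_0\}
  \]
  contains $q$ by Lemma~\ref{lem:sep}(a). All its points $q'$ satisfy
  $s\in\Win(q')$, by Lemmas~\ref{lem:finite} and~\ref{lem:sep}(b).
  Each $f_T(\lambda)$ equals $\lambda\cdot z/n$ for a cycle average
  $z/n$, so the polytope is defined by inequalities with integer data
  bounded by $kDNL$. Hence it has a vertex $y/\delta$ with $|y_i|$ and
  $\delta$ at most $(k^2DNL)^k$. There are $(2kNL)^{O(k^3)}$ points of
  this form, and we test those that lie in $Q$.
\end{proof}

\subsection{Complexity of the constrained existence problem}

\begin{theorem}\label{th:mp}
  For concurrent games with public signal and publicly visible mean
  payoffs, the constrained existence problem is \EXPTIME-complete. In
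  particular it belongs to $\mathsf{NP}^{\mathsf{NEXPTIME}}$. Hardness
  holds already with two players.
\end{theorem}

\begin{proof}
  \emph{Upper bound.} By Theorem~\ref{th:correct} and
  Lemma~\ref{lem:encode}, we must decide whether $s_\init\in\Win(q)$
  in $\E$ for some $q$ in the polytope
  \[
    Q=\{(p,-p)\mid p\in[-W,W]^\Agt,\ \nu\le p\le\nu'\}.
  \]
  Here $k=2|\Agt|$, and $N$ and $L$ are at most exponential in the
  size of the input. So Proposition~\ref{prop:algo} answers in
  exponential time. It also yields a witness: for rational $q$ the
  strategy of Lemma~\ref{lem:sep}(b) is computable, and so are the
  plan and the equilibrium derived from it.

  \medskip\emph{Lower bound.} Fix an alternating polynomial-space
  Turing machine for an \EXPTIME-complete language~\cite{CKS81}, with
  tape alphabet $\Gamma$ and initial state $r_0$. We may assume that
  every computation reaches an accepting or rejecting state and idles
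  there, and that each pair of a state and a letter has two
  transitions, numbered $0$ and $1$. An input is then accepted exactly
  when the existential player can avoid rejection. Let $x_1\ldots x_n$
  be the input, padded to the space bound.

  In every vertex, player $A_1$ chooses
  $(a,b_1)\in\Gamma\times\{0,1\}$ and player $A_2$ chooses
  $(j',b_2)\in\{1,\ldots,n\}\times\{0,1\}$. The vertices are
  $v_\init$, a sink $\fail$, and the tuples $(r,i,j,\gamma)$ made of a
  control state, a head position, a watched cell and its content. The
  first move leads to $(r_0,1,j',x_{j'})$; afterwards $j'$ is ignored.
  From $(r,i,j,\gamma)$ the game goes to $\fail$ if $r$ is rejecting,
  or if $i=j$ and $a\neq\gamma$. Otherwise it executes a transition of
  $(r,a)$, namely number $b_1$ if $r$ is existential and number $b_2$
  if not. This updates $r$ and $i$, and overwrites $\gamma$ if the
  head was on cell $j$; leaving the tape leads to $\fail$. The signal
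  is $\fail$ on edges into $\fail$, and $(a,b_1,b_2)$ elsewhere. All
  weights are $0$, except that $w_{A_2}(\fail)=1$. The game has
  polynomial size and all plans are legal. By Lemma~\ref{lem:plan}, it
  has an equilibrium with payoff $(0,0)$ if and only if some plan has
  no $A_2$-run that reaches $\fail$.

  If the input is accepted, $A_1$ reconstructs the configuration from
  the signals, announces the scanned letter, and picks $b_1$ so as to
  avoid rejection. This gives such a plan. Conversely, take such a
  plan and any sequence of bits $b_2$. Consider $n$ infinite
  $A_2$-runs with these bits, one for each watched cell. None of them
  fails, so by induction they share their signals, the actions of
  $A_1$ and the pairs $(r,i)$. At each step, the run that watches cell
  $i$ forces $a$ to be the content of that cell. The runs thus follow
  a true computation that never rejects, and each existential choice
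  depends only on earlier bits. Hence the input is accepted.
\end{proof}

\section{Conclusion}

With pure strategies and a public signal, an equilibrium amounts to a
plan, and the epistemic game runs one subset construction per possible
deviator on that plan. This proves the abstraction correct for all
payoff functions. For publicly visible mean payoffs, one-dimensional
games then suffice to place the constrained existence problem in
\EXPTIME, which closes the gap left in~\cite{Bou18}. We have not
revisited the undecidability results of that paper or its treatment of
parity conditions.

\appendix
\section{Why players should know their allowed actions}\label{app}

The proof in~\cite{Bou18} completes partial strategies arbitrarily on
the histories that do not matter. Convention~\eqref{eq:av} makes this
possible, and Theorem~\ref{th:correct} is false if the convention is
simply dropped. Take three players, a constant signal, zero payoffs
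and two vertices $v_\init$ and $v'$. Players $A_1$ and $A_2$ always
choose between $a$ and $b$. Player $A_3$ has only $a$ in $v_\init$ and
only $b$ in $v'$. The move $(b,b,a)$ leads from $v_\init$ to $v'$, and
all other moves are loops. After one step $A_3$ cannot tell the two
vertices apart, so she has no strategy and there is no equilibrium.
Yet \Eve wins for $(0,0,0)$ by always suggesting $(a,a,a)$.

One can instead keep all games and disregard the histories that do not
matter. A strategy is then any map from observations to actions. A
profile is only required to give $B$ an allowed action on histories
along which it has been followed by everyone, except possibly one
player other than $B$. Equilibria are defined by~\eqref{eq:nash}.
Under this reading, Lemma~\ref{lem:plan} holds with
$\sigma_B(h)=\tau(\ell(h))(B)$. No later step uses~\eqref{eq:av}, so
Theorems~\ref{th:correct} and~\ref{th:mp} hold for all games.

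\end{document}
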